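\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CSP}{CSP}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IA}{\mathbf{IA}}
\newcommand{\CDC}{\mathbf{CDC}}
\newcommand{\POT}{\mathbf{POT}}
\newcommand{\RCC}{\mathbf{RCC}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\rel}[1]{\mathsf{#1}}
\newcommand{\Erow}{E_{\mathrm{row}}}
\newcommand{\Ecol}{E_{\mathrm{col}}}
\newcommand{\Place}{\textup{Diagonal-Placement}}

\title{On the Exponential-Time Complexity of Allen's Interval Algebra\\ and Related Constraint Satisfaction Problems}
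\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability in Allen's interval algebra can be decided in time $2^{O(n\log n)}$ for $n$ intervals, and it is a long-standing question whether time $2^{O(n)}$ suffices. We prove that it does not, unless the Exponential Time Hypothesis fails. More precisely, 3-SAT with $m$ clauses reduces in polynomial time to instances with $O(m/\log m)$ intervals, so the exponent $n\log n$ is optimal. The same tight bound holds for the region connection calculi RCC-5 and RCC-8, for partially ordered time, and for the cardinal direction calculus. We also classify all fragments of the interval algebra that contain the relations which restrict left and right endpoints independently. Each such fragment either has a single-exponential algorithm or is as hard as the full algebra. The largest one of the first kind consists of $4672$ of the $8192$ relations.
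\end{abstract}

\section{Introduction}

Qualitative reasoning about time and space is one of the main sources of infinite-domain \emph{constraint satisfaction problems} (CSPs). The best-known formalisms are \emph{Allen's interval algebra}~\cite{Allen} and the \emph{region connection calculus}~\cite{RCC}. Their CSPs are NP-complete, and for the interval algebra the fragments with a polynomial-time algorithm are completely known~\cite{NB,KJJ}.

Much less is known about the time needed in the hard cases. A finite-domain CSP with $n$ variables can always be solved in time $2^{O(n)}$. For intervals, the corresponding exhaustive search runs through all orderings of the endpoints and takes time $2^{O(n\log n)}$. A systematic study of such bounds was started by Jonsson and Lagerkvist~\cite{JL}. Eriksson and Lagerkvist reduced the running time for the interval algebra to $(cn/\log n)^n$ for a constant $c$~\cite{ELallen}, and algorithms with running time $2^{O(n\log n)}$ also exist for RCC-8~\cite{JLO} and for partially ordered time~\cite{ELpot}. Intervals of unit length can be handled in time $2^{O(n\log\log n)}$~\cite{DJOO}. In the other direction, the Exponential Time Hypothesis (ETH) was only known to exclude time $2^{o(n)}$~\cite{JLO}. Whether these problems have \emph{single-exponential} algorithms, with running time $2^{O(n)}$, has remained open~\cite{DJOO,LGE}. The most recent work that we know of, by Lagerkvist, Groven, and Eriksson~\cite{LGE}, gives such an algorithm for an NP-hard fragment that contains the interval graph sandwich problem.

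There are two obstacles to a better lower bound. First, an instance with $O(n)$ constraints can be solved in single-exponential time by branching on the constraints, so hard instances must be dense. Second, although ordering problems of arity four are known to require time $2^{\Omega(n\log n)}$ under ETH~\cite{KG}, a constraint of the interval algebra cannot be placed on four arbitrary points. It must be placed on the endpoints of two intervals, and every interval counts towards $n$.

Related ideas appear in the work of Bodirsky and Rydval~\cite{BR} on the descriptive complexity of CSPs over $(\Q;<)$. Building on~\cite{BK}, they view a solution as a sequence of \emph{levels}, that is, of sets of variables with a common value. Their algorithms repeatedly remove a \emph{free set}, a candidate for the lowest level, and keep nothing of it except some forced equalities. Their lower bound puts a finite-domain problem inside the levels, and takes its instances from the \emph{meager} incidence structures of Gurevich and Shelah~\cite{GS}. Our algorithm uses an analogue of free sets, and one step of our lower bound uses an analogue of meagerness.

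\subsection{Contributions}

We answer the question above in the negative. The structures in the following theorem are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\bB$ be one of the following structures:
\begin{enumerate}
\item Allen's interval algebra $\IA$,
\item the cardinal direction calculus $\CDC$,
\item the point algebra for partially ordered time $\POT$,
\item the region connection calculus $\RCC_5$ or $\RCC_8$.
\end{enumerate}
Then there is a polynomial-time reduction from \textup{3-SAT} to $\CSP(\bB)$ that maps formulas with $m$ clauses to instances with $O(m/\log m)$ variables. In particular, $\CSP(\bB)$ cannot be solved in time $2^{o(n\log n)}$ unless ETH fails.
\end{theorem}

In each case this matches the known upper bound up to the constant in the exponent.

We also determine which relations of $\IA$ are responsible. Call a relation \emph{rectangular} if, for two intervals with a common interior point, it restricts the order of the left endpoints and the order of the right endpoints independently. The $800$ rectangular relations include all basic relations and all relations used in the interval graph sandwich problem. We write $\rel{o}$ and $\rel{d}$ for the basic relations \emph{overlaps} and \emph{during}, and $\rel{oi}$ and $\rel{di}$ for their converses.

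\begin{theorem}\label{thm:classification}
Let $\bB$ be a reduct of $\IA$ that contains all rectangular relations. If ETH holds, then the following are equivalent:
\begin{enumerate}
\item $\CSP(\bB)$ can be solved in time $2^{O(n)}$.
\item $\CSP(\bB)$ can be solved in time $2^{o(n\log n)}$.
\item Every relation of $\bB$ is rectangular or contains neither $\rel{o}\cup\rel{oi}$ nor $\rel{d}\cup\rel{di}$.
\end{enumerate}
The implication from \textup{(3)} to \textup{(1)} holds unconditionally.
\end{theorem}

The algorithm removes free sets of endpoints and remembers certain forced equalities. The main point is that there are only $2^{O(n)}$ possibilities for what has to be remembered. Dynamic programming over the set of points already placed is itself standard; see~\cite{BFKKT,LGE}.

In the lower bound, the levels of the left endpoints are the rows of a grid and the levels of the right endpoints are its columns. A row checks a group of variables of a formula, and a column checks a group of clauses. Each interval occupies one cell and carries $\Theta(\log n)$ bits. Grouping bits in this way, and choosing values by matching positions with a pool of items, are ideas from the lower bounds of Lokshtanov, Marx, and Saurabh~\cite{LMS} and of Cygan et al.~\cite{Cygan}. The new difficulty is that a qualitative constraint can see that two intervals share a level, but not which level it is. We overcome it by arranging that two items which need to be compared can share only one row, or only one column. A meager incidence structure then shows that $O(n)$ items suffice for all assignments.

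\subsection{Outline of the article}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:algorithm}, we give the single-exponential algorithm. In Section~\ref{sec:placement}, we prove a lower bound for an intermediate problem about placing items in a grid. Section~\ref{sec:classification} combines the two to classify the fragments of the interval algebra, and Section~\ref{sec:other} treats the remaining calculi. We close with open questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. Logarithms are to base two.

\subsection{Constraint satisfaction problems and ETH}

All structures in this article have finitely many relations, all of them binary. A \emph{reduct} is obtained by dropping relations. An instance of $\CSP(\bB)$ consists of a set of $n$ variables and of constraints $R(p,q)$, where $R$ is a relation of $\bB$. The question is whether some map from the variables to the domain of $\bB$ satisfies all constraints. An instance has $O(n^2)$ distinct constraints, so we measure running time in terms of $n$.

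ETH states that, for some $\delta>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{\delta N})$.

\begin{theorem}[Impagliazzo, Paturi, and Zane~\cite{IPZ}]\label{thm:ipz}
If ETH holds, then \textup{3-SAT} with $m$ clauses cannot be solved in time $2^{o(m)}$.
\end{theorem}

We say that a CSP is \emph{$n\log n$-hard} if 3-SAT reduces to it in polynomial time so that $m$ clauses yield $O(m/\log m)$ variables. If $n=O(m/\log m)$, then $n\log n=O(m)$. This gives the following consequence of Theorem~\ref{thm:ipz}.

\begin{corollary}\label{cor:eth}
If ETH holds, then no $n\log n$-hard CSP can be solved in time $2^{o(n\log n)}$.
\end{corollary}

\subsection{Allen's interval algebra}

The domain of $\IA$ consists of the intervals $p=[p^-,p^+]$ with rational endpoints $p^-<p^+$. Its relations are all unions of the $13$ \emph{basic relations}, which are the possible order types of $(p^-,p^+,q^-,q^+)$. Thus every condition on the order of these four points is a relation of $\IA$.

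Two intervals $p,q$ are \emph{concurrent} if $p^-<q^+$ and $q^-<p^+$. Otherwise, one of four basic relations holds: $p^+<q^-$, $p^+=q^-$, or one of their converses. The \emph{pattern} of a concurrent pair $(p,q)$ is the pair $(\sigma,\tau)\in\{<,=,>\}^2$ such that $p^-\mathrel{\sigma}q^-$ and $p^+\mathrel{\tau}q^+$. The nine patterns correspond to the other nine basic relations:
\[
\begin{array}{c|ccc}
\sigma\backslash\tau & < & = & >\\ \hline
< & \rel{o} & \rel{fi} & \rel{di}\\
= & \rel{s} & \rel{eq} & \rel{si}\\
> & \rel{d} & \rel{f} & \rel{oi}
\end{array}
\]
We write $M(R)$ for the set of patterns of the concurrent pairs in $R$. Passing to the converse of $R$ exchanges $<$ and $>$ in both coordinates.

\begin{definition}
A relation $R$ of $\IA$ is
\begin{itemize}
\item \emph{rectangular} if $M(R)=\Sigma\times T$ for some possibly empty $\Sigma,T\subseteq\{<,=,>\}$;
\item \emph{one-sided} if it contains neither $\rel{o}\cup\rel{oi}$ nor $\rel{d}\cup\rel{di}$;
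\item \emph{tame} if it is rectangular or one-sided.
\end{itemize}
\end{definition}

The tame relations are closed under converses and intersections. There are $9\cdot2^9=4608$ one-sided relations. A rectangular relation that is not one-sided contains all four corners of the table, which leaves $4\cdot 2^4=64$ possibilities. Hence $4672$ relations are tame.

\begin{example}\label{ex:rect}
All basic relations are rectangular, and so are the relations defined by
\[
p^-\le q^-,\qquad p^+\le q^+,\qquad p^-\ne q^-,\qquad p^+\ne q^+,\qquad p^-\notin(q^-,q^+),\qquad p^+\notin(q^-,q^+).
\]
For the last two, note that on concurrent pairs they are equivalent to $p^-\le q^-$ and $p^+\ge q^+$, respectively. The relations $\rel{o}\cup\rel{oi}$ and $p\neq q$ are not tame.
\end{example}

\subsection{Other calculi}

The structure $\CDC$~\cite{Ligozat} has the domain $\Q^2$. Its relations are all conditions on two points $(x,y)$ and $(x',y')$ that depend only on how $x$ compares with $x'$ and how $y$ compares with $y'$.

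The structure $\POT$~\cite{BJ} is based on the countable universal homogeneous partial order. Its relations are all unions of $<$, $>$, $=$, and incomparability $\parallel$. An instance is satisfiable if and only if it has a solution in some partial order, which we may take to be finite. We write $\lessgtr$ for the union of $<$ and $>$.

The structures $\RCC_8$ and $\RCC_5$~\cite{RCC} have as their domain the non-empty regular closed subsets of $\mathbb{R}^d$, for a fixed $d\ge1$. Their relations are all unions of eight and five basic topological relations, respectively. We only use that proper inclusion, its converse, and equality are relations of both structures.

\section{A single-exponential algorithm for tame relations}\label{sec:algorithm}

Throughout this section, we consider an instance with $n$ variables whose relations are tame. A constraint $R(p,p)$ is either trivial or unsatisfiable, so we assume that there is none. By taking converses and intersections, we may assume that each pair of distinct variables carries exactly one constraint $R_{pq}(p,q)$. We call $(p,q)$ a \emph{directed pair} and write $M_{pq}$ for $M(R_{pq})$. We are free to choose the direction of each pair.

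\subsection{A procedure based on free sets}

We construct a solution one level at a time, from left to right.

\begin{definition}
A \emph{state} declares each variable to be \emph{waiting}, \emph{open}, or \emph{closed}. For each directed pair $(p,q)$ of open variables, it also specifies sets $\Sigma_{pq},T_{pq}\subseteq\{<,=,>\}$ with $\Sigma_{pq}\times T_{pq}\subseteq M_{pq}$.
\end{definition}

The set $\Sigma_{pq}$ is what we remember about the left endpoints, and $T_{pq}$ is what we promise about the right endpoints. A \emph{step} from a state $A$ to a state $A'$ opens some variables that are waiting in $A$, closes some variables that are open in $A$, and leaves the status of the others unchanged. It expresses that the corresponding endpoints are equal, larger than the endpoints of earlier steps, and smaller than those of later steps.

\begin{definition}
A step from $A$ to $A'$ is \emph{free} if the following holds for every directed pair $(p,q)$. Primes refer to $A'$.
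\begin{enumerate}
\item[(F1)] If the step closes one of $p,q$ and the other is waiting in $A$, then the basic relation determined by the step is contained in $R_{pq}$.
\item[(F2)] If $p,q$ are both open in $A'$ but not both open in $A$, then the comparison of $p^-$ with $q^-$ determined by the step belongs to $\Sigma'_{pq}$.
\item[(F3)] If $p,q$ are both open in $A$ but not both open in $A'$, then the comparison of $p^+$ with $q^+$ determined by the step belongs to $T_{pq}$.
\item[(F4)] If $p,q$ are both open in $A$ and in $A'$, then $\Sigma_{pq}\subseteq\Sigma'_{pq}$ and $T'_{pq}\subseteq T_{pq}$.
\end{enumerate}
\end{definition}

The endpoints placed by a free step play the role of a free set in~\cite{BK,BR}. A \emph{run} is a sequence of free steps from the state where all variables are waiting to the state where all are closed.

\begin{lemma}\label{lem:sound}
If there is a run, then the instance has a solution.
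\end{lemma}

\begin{proof}
Let $p^-$ and $p^+$ be the numbers of the steps that open and close $p$. Then $p^-<p^+$. Let $(p,q)$ be a directed pair. If the two intervals are not concurrent, then (F1) applies to the step that closes the earlier one, and the constraint holds.

Otherwise, let $(\sigma,\tau)$ be their pattern. The states in which both variables are open form a non-empty consecutive sequence. Let $\Sigma_{pq},T_{pq}$ belong to the last of them. By (F2) and (F4) we have $\sigma\in\Sigma_{pq}$, and by (F3) we have $\tau\in T_{pq}$. Hence $(\sigma,\tau)\in M_{pq}$.
\end{proof}

If all relations are rectangular, then we can always take $\Sigma_{pq}\times T_{pq}=M_{pq}$, and $3^n$ states suffice. For one-sided relations we need some memory.

\subsection{Counting profiles}

Let $G$ be a directed graph on $n$ vertices without loops and without opposite arcs. Forests and connected components always refer to the underlying undirected graph.

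\begin{definition}
Let $S$ be a set of vertices and let $x\colon S\to\Q$. An arc $(p,q)$ of $G[S]$ is \emph{descending} if $x(p)>x(q)$. Let $\Pi_x$ be the partition of $S$ into the connected components of the descending arcs. The \emph{profile} of $x$ labels each arc $(p,q)$ of $G[S]$ by $*$ if $p$ and $q$ lie in the same class of $\Pi_x$. It labels every other arc by $<$ or $=$, according to how $x(p)$ compares with $x(q)$. We write $\Lambda_G(S)$ for the set of all profiles of maps $S\to\Q$.
\end{definition}

The set of descending arcs can take $n!$ different values. The next lemma shows that profiles are much scarcer.

\begin{lemma}\label{lem:profiles}
We have $|\Lambda_G(S)|\le256^n$ for every $S$, and all the sets $\Lambda_G(S)$ can be computed in time $2^{O(n)}$.
\end{lemma}

\begin{proof}
For a forest $F$ in $G[S]$, put $z(F)=\sum_{(p,q)\in F}(e_p-e_q)\in\Z^S$, where $e_p$ is a unit vector. This is the difference of two non-negative integer vectors with sum at most $n$. Hence $z(F)$ takes at most $\binom{2n}{n}^2\le16^n$ values.

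We first count the partitions $\Pi_x$. Give each arc $(p,q)$ the weight $x(p)-x(q)$, so that a forest $F$ has weight $\langle z(F),x\rangle$. A forest of maximum weight connects the ends of every descending arc, because otherwise this arc could be added. Choose such a forest $F_x$ that consists of descending arcs only. Its components are the classes of $\Pi_x$. If $z(F_x)=z(F_{x'})$, then $F_{x'}$ also has maximum weight with respect to $x$, and therefore $\Pi_x$ refines $\Pi_{x'}$. By symmetry, $\Pi_x=\Pi_{x'}$. So there are at most $16^n$ partitions.

Now fix one partition $\Pi$, consider only maps $x$ with $\Pi_x=\Pi$, and let $E$ be the set of arcs between different classes. Every arc in $E$ has non-positive weight. Let $F'_x$ be a spanning forest of the arcs in $E$ of weight zero. Suppose that $z(F'_x)=z(F'_{x'})$. Then $\langle z(F'_x),x'\rangle=0$, so every arc of $F'_x$ has weight zero with respect to $x'$. Thus $x'$ is constant on the components of $F'_x$, and every arc in $E$ of weight zero for $x$ has weight zero for $x'$. By symmetry, $x$ and $x'$ have the same profile. This gives at most $16^n$ profiles for each partition.

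We compute the sets by induction on $|S|$. Let $U$ be the subset of $S$ on which $x$ is maximal. The profile of $x$ can be computed from $U$ and the profile $\lambda$ of $x|_{S\setminus U}$ as follows. The classes of $\Pi_x$ are the components of the graph formed by the arcs labelled $*$ in $\lambda$ and the arcs from $U$ to $S\setminus U$. Among the arcs between different classes, those inside $S\setminus U$ keep their label, those inside $U$ get $=$, and those entering $U$ get $<$. Every pair of a non-empty $U\subseteq S$ and a profile $\lambda\in\Lambda_G(S\setminus U)$ arises from some $x$. So it suffices to go through all these pairs and remove duplicates.
\end{proof}

\subsection{The algorithm}

\begin{proposition}\label{prop:algorithm}
The CSP of the tame relations can be solved in time $2^{O(n)}$.
\end{proposition}

\begin{proof}
Let $(p,q)$ be a directed pair such that $R_{pq}$ is not rectangular. Then $M_{pq}$ omits one of $(<,<),(>,>)$ and one of $(<,>),(>,<)$. These two patterns agree in one coordinate. After possibly reversing the pair, the constraint therefore has one of the following consequences for concurrent intervals:
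\begin{equation}\label{eq:onesided}
p^->q^-\ \Rightarrow\ p^+=q^+,\qquad\text{or}\qquad p^+>q^+\ \Rightarrow\ p^-=q^-.
\end{equation}
We make $(p,q)$ an arc of a graph $G^-$ in the first case, and otherwise an arc of a graph $G^+$.

We only use states of the following form. Let $S$ be the set of open variables, and choose one profile from $\Lambda_{G^-}(S)$ and one from $\Lambda_{G^+}(S)$. For a pair with a rectangular relation, we use a fixed representation $M_{pq}=\Sigma_{pq}\times T_{pq}$. For the other pairs, the sets are determined by the profiles:
\[
\begin{array}{c|c|c|c}
\text{arc of}&\text{label}&\Sigma_{pq}&T_{pq}\\ \hline
G^-&\sigma\in\{<,=\}&\{\sigma\}&\{\tau\mid(\sigma,\tau)\in M_{pq}\}\\
G^-&*&\{\sigma\mid(\sigma,=)\in M_{pq}\}&\{=\}\\
G^+&\tau\in\{<,=\}&\{\sigma\mid(\sigma,\tau)\in M_{pq}\}&\{\tau\}\\
G^+&*&\{=\}&\{\tau\mid(=,\tau)\in M_{pq}\}
\end{array}
\]
By Lemma~\ref{lem:profiles}, these states can be listed in time $2^{O(n)}$. Whether two states are joined by a free step can be tested in polynomial time. The algorithm accepts if there is a run through these states, which is a reachability problem in a graph of size $2^{O(n)}$. By Lemma~\ref{lem:sound}, it accepts only satisfiable instances.

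Conversely, fix a solution. For each value $v$ of an endpoint, consider the state in which $p$ is waiting, open, or closed according to whether $v<p^-$, $p^-\le v<p^+$, or $p^+\le v$. Use the profile of $p\mapsto p^-$ for $G^-$ and the profile of $p\mapsto p^+$ for $G^+$, both on the set of open variables. We claim that the initial state followed by these states, in increasing order of $v$, is a run. Condition (F1) is clear.

The open intervals of a state are pairwise concurrent. By~\eqref{eq:onesided}, all members of a class of the partition for $G^-$ therefore have the same right endpoint. Likewise, all members of a class for $G^+$ have the same left endpoint. It follows from the table that $\Sigma_{pq}\times T_{pq}$ always contains the pattern of $(p,q)$ in the solution. This proves (F2) and (F3).

For (F4), let $p,q$ be open in two consecutive states. We may assume that $(p,q)$ is an arc whose label changes. One of the two labels is then $*$. Suppose that the arc belongs to $G^-$. If its label is $*$ in the earlier state, then its whole class has the right endpoint $p^+$ and is still open in the later state, so the label remains $*$. Hence the label changes from some $\sigma$ to $*$. The pattern of $(p,q)$ is then $(\sigma,=)\in M_{pq}$, and both inclusions in (F4) follow from the table.

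Suppose that the arc belongs to $G^+$. If its label is $*$ in the later state, then its whole class has the left endpoint $p^-$ and was already open in the earlier state, so the label was $*$ there as well. Hence the label changes from $*$ to some $\tau$. The pattern is $(=,\tau)\in M_{pq}$, and (F4) follows again.
\end{proof}

\section{A placement problem which is not single-exponential}\label{sec:placement}

We call $(i,j)\in\Z^2$ the \emph{cell} in row $i$ and column $j$. The \emph{diagonal} $\delta$ consists of the cells with $j-i=\delta$. All our lower bounds are obtained from the following problem.

\medskip
\noindent\textbf{Diagonal-Placement}

\smallskip
\noindent INPUT: A number $g$ in unary; pairwise disjoint non-empty subsets of $[g]^2$, called \emph{blocks}, each contained in a diagonal; for each block $\beta$, a set $P_\beta$ of $|\beta|$ \emph{items}; and two graphs $\Erow,\Ecol$ on the disjoint union $P$ of the sets $P_\beta$, in both of which every $P_\beta$ is a clique.

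\smallskip
\noindent QUESTION: Can every item $p\in P_\beta$ be placed in a cell $(x_p,y_p)\in\beta$ so that $x_p\ne x_q$ for all $\{p,q\}\in\Erow$ and $y_p\ne y_q$ for all $\{p,q\}\in\Ecol$?
\medskip

Note that $|P|\le g^2$, and that a solution maps $P_\beta$ bijectively to $\beta$. The rest of this section proves the following theorem.

\begin{theorem}\label{thm:placement}
There is a polynomial-time reduction from \textup{3-SAT} to $\Place$ that maps formulas with $m$ clauses to instances with $g^2=O(m/\log m)$.
\end{theorem}

\subsection{Arranging a formula in a grid}

We may assume that each clause contains between one and three literals, on distinct variables, and that each variable occurs in at least one and at most three clauses. To obtain the upper bound, replace the occurrences of a repeated variable by new variables that are joined by a cycle of implications. This multiplies the number of clauses by at most four. Let $\phi$ be the resulting formula and $m$ its number of clauses. If $m<2^{25}$, we solve $\phi$ directly. Otherwise, put
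\[
s=\Bigl\lfloor\frac{\log m}{25}\Bigr\rfloor,\qquad r=8^s,\qquad B=r^2,\qquad h=\Bigl\lceil\sqrt{54m/s}\,\Bigr\rceil.
\]
Then $h^2=O(m/\log m)$. Since $s\le m^{1/25}$, we also have
\begin{equation}\label{eq:size}
4096\le B^2=2^{12s}\le m^{12/25}\le h.
\end{equation}

An \emph{occurrence} is a pair $(v,e)$ of a variable $v$ and a clause $e$ that contains it. We assign a row to each variable and a column to each clause. The occurrence $(v,e)$ then lies in the cell given by the row of $v$ and the column of $e$.

\begin{lemma}\label{lem:grid}
In polynomial time, one can assign even rows in $[0,14h)$ to the variables and columns in $[0,7h)$ to the clauses so that
\begin{enumerate}
\item two distinct occurrences that share their variable or their clause lie on diagonals that differ modulo $7$, and
\item every cell contains at most $s$ occurrences.
\end{enumerate}
\end{lemma}

\begin{proof}
Each variable shares a clause with at most six other variables, and each clause shares a variable with at most six other clauses. We can therefore greedily colour the variables and the clauses with $0,\dots,6$ so that any two such variables, and any two such clauses, have different colours. A variable of colour $a$ will get one of the $h$ rows $2a+14k$, and a clause of colour $a$ one of the $h$ columns $a+7k$, where $0\le k<h$. This ensures~(1).

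Distribute the variables of each colour evenly over their rows. There are at most $3m$ variables, so each row receives at most $9m/h+3$ occurrences in total. Now assign columns to the clauses one by one. The variables of a clause lie in distinct rows, so the clause adds at most one occurrence to any cell. A column is unusable only if it meets one of these rows in a cell that already has $s$ occurrences. The number of unusable columns is at most $3(9m/h+3)/s$. This is less than $h$, because $27m/h\le sh/2$ and $9<sh/2$. So some column of the right colour is usable.
\end{proof}

We call a cell \emph{occupied} if it contains an occurrence.

\subsection{Blocks and meagerness}

For a diagonal $\delta$, put $\xi_\delta=2B\cdot(\delta\bmod7)+1$. We partition the diagonal into the \emph{blocks}
\[
\{(i+t\xi_\delta,\ i+t\xi_\delta+\delta)\mid 0\le t<B\},\qquad\text{where } i=kB\xi_\delta+k',\quad k\in\Z,\quad 0\le k'<\xi_\delta.
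\]

\begin{lemma}\label{lem:crossing}
If two blocks lie on diagonals that differ modulo $7$, then at most one row and at most one column meets both of them.
\end{lemma}

\begin{proof}
The rows of a block on the diagonal $\delta$ form an arithmetic progression with $B$ terms and difference $\xi_\delta$, and so do its columns. Two common rows, or two common columns, would give $t\xi_\delta=t'\xi_{\delta'}$ with $0<t,t'<B$. Reducing modulo $2B$ yields $t=t'$. Hence $\xi_\delta=\xi_{\delta'}$, a contradiction.
\end{proof}

Let $\F$ be the field with $r$ elements. The set $P_\beta$ of items of a block $\beta$ is a copy of the plane $\F^2$, so $|P_\beta|=B=|\beta|$. Since $\xi_\delta$ is odd and $B$ is even, exactly half of the cells of $\beta$ lie in even rows. Thus $\beta$ has at most $r^2/2$ occupied cells. We give each occupied cell $c$ a \emph{slope} $u(c)\in\F$ so that every slope is used at most $r/2$ times in each block. The item $(a,b)\in P_\beta$ has the \emph{code} $b-u(c)a$ at the occupied cell $c\in\beta$.

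The items with a given code at $c$ form a line. Lines of different slopes share only one point, and this makes the resulting incidence structure meager: no set of items contains the lines of too many cells. Unlike in~\cite{GS,BR}, we need this for sets of all sizes.

\begin{lemma}\label{lem:meager}
Let $\beta$ be a block, and let an element $w(c)\in\F$ be given for each occupied cell $c\in\beta$. Then there is a bijection from $P_\beta$ to $\beta$ such that the item placed in each occupied cell $c$ has the code $w(c)$ at $c$.
\end{lemma}

\begin{proof}
Let $\ell_c$ be the line $\{(a,b)\in\F^2\mid b-u(c)a=w(c)\}$. Consider a set $W$ of occupied cells of $\beta$ on which $u$ takes $k$ values. Then $k\le r$ and $|W|\le kr/2$. Among the lines $\ell_c$ with $c\in W$ there are $k$ with distinct slopes. They cover at least
\[
kr-\binom{k}{2}\ \ge\ \frac{kr}{2}\ \ge\ |W|
\]
points. By Hall's theorem, the lines $\ell_c$ have distinct representatives. We place these in their cells and distribute the remaining items over the unoccupied cells.
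\end{proof}

\subsection{A proof of hardness}

A \emph{record} for an occupied cell assigns to each occurrence $(v,e)$ in the cell an assignment to the variables of $e$ that satisfies $e$. Each occupied cell $c$ has at least one and at most $7^s\le r$ records. Fix a surjection $D_c$ from $\F$ onto them. An item \emph{shows} the record $D_c(w)$ at $c$ if its code at $c$ is $w$.

Two records for distinct cells $c,c'$ \emph{clash in a row} if there are occurrences $(v,e)$ in $c$ and $(v,e')$ in $c'$ whose assignments give different values to $v$. They \emph{clash in a column} if there are occurrences $(v,e)$ in $c$ and $(v',e)$ in $c'$ that receive different assignments.

\begin{proof}[Proof of Theorem~\ref{thm:placement}]
We keep only the blocks that contain an occupied cell. We have $(B-1)\xi_\delta<13B^2\le13h$ by~\eqref{eq:size}. After adding $13h$ to both coordinates, all these blocks therefore lie in $[g]^2$ for $g=40h$. In particular, $g^2=O(m/\log m)$.

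Both graphs contain all pairs of distinct items from the same block. In addition, we join $p\in P_\beta$ and $q\in P_{\beta'}$ in $\Erow$ if there are occupied cells $c\in\beta$ and $c'\in\beta'$ such that the record that $p$ shows at $c$ clashes in a row with the record that $q$ shows at $c'$. We define the remaining edges of $\Ecol$ in the same way from clashes in a column. The construction takes polynomial time. We claim that the instance has a solution if and only if $\phi$ is satisfiable.

``$\Rightarrow$'': A solution places exactly one item in each occupied cell. The records shown by these items give an assignment to every occurrence. Two distinct occurrences of a variable $v$ lie in the same row, and in distinct cells by Lemma~\ref{lem:grid}(1). The items in these cells are not adjacent in $\Erow$, so the two assignments agree on $v$. This defines a value for every variable. Similarly, all occurrences in a clause $e$ receive the same assignment. This assignment satisfies $e$ and agrees with the values just defined. Hence $\phi$ is satisfiable.

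``$\Leftarrow$'': A satisfying assignment of $\phi$ determines a record for every occupied cell, and no two of these records clash. By Lemma~\ref{lem:meager}, we can place the items of each block bijectively so that the item in each occupied cell shows this record. Items of the same block then lie in distinct rows and in distinct columns.

Let $p\in P_\beta$ and $q\in P_{\beta'}$ be joined in $\Erow$ because of a clash at $c\in\beta$ and $c'\in\beta'$, and suppose that $x_p=x_q$. The cells $c$ and $c'$ lie in a common row. By Lemma~\ref{lem:grid}(1), their diagonals differ modulo $7$, so by Lemma~\ref{lem:crossing} no other row meets both blocks. A block has at most one cell in each row. Hence $p$ is placed in $c$ and $q$ is placed in $c'$. But the records shown there do not clash, a contradiction. The argument for $\Ecol$ is the same, with columns in place of rows.
\end{proof}

\section{Classification of interval CSPs}\label{sec:classification}

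The rectangular relations can confine the left endpoint of an interval to the rows of a block and its right endpoint to the columns. We show that any relation which is not tame can tie the two choices together.

\begin{proposition}\label{prop:hard}
Let $\bB$ be a reduct of $\IA$ that contains all rectangular relations and a relation $R$ that is not tame. Then $\CSP(\bB)$ is $n\log n$-hard.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:placement}, it suffices to translate an instance of $\Place$ into an equivalent instance of $\CSP(\bB)$ with $O(g^2)$ variables.

We introduce a variable for each of the $O(g^2)$ intervals with endpoints in $\frac12\Z\cap[0,2g+2]$, and impose on each pair of them the basic relation that holds between the two intervals. In any solution, their endpoints are then ordered as intended. After applying an automorphism of $(\Q;<)$, we may assume that each of these variables denotes its own interval. We refer to them as \emph{constants}.

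The relation $R$ contains $\rel{o}\cup\rel{oi}$ or $\rel{d}\cup\rel{di}$. Put $\gamma(y)=g+1+y$ in the first case, and $\gamma(y)=2g+2-y$ otherwise. For $x,y\in[\frac12,g+\frac12]$, write $\langle x,y\rangle$ for the interval $[x,\gamma(y)]$. Any two such intervals are concurrent. Let $M$ be the set of pairs $(\sigma,\tau)$ such that $R(\langle x,y\rangle,\langle x',y'\rangle)$ holds whenever $x\mathrel{\sigma}x'$ and $y\mathrel{\tau}y'$. Thus $M$ is $M(R)$, possibly with $<$ and $>$ exchanged in the second coordinate. The set $M$ is not a Cartesian product, and by the choice of $\gamma$ it contains $(<,<)$ and $(>,>)$. These properties are preserved if we replace $R$ by its converse, which we may do by exchanging the arguments of constraints.

Each item becomes a variable. Let $\beta$ be a block with cells $(i_1,j_1),\dots,(i_b,j_b)$, where $i_1<\dots<i_b$ and hence $j_1<\dots<j_b$. For each $p\in P_\beta$, we force
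\[
p^-\in\{i_1,\dots,i_b\}\qquad\text{and}\qquad p^+\in\{\gamma(j_1),\dots,\gamma(j_b)\}.
\]
This can be done with constants and the relations of Example~\ref{ex:rect}: we bound each endpoint from both sides and exclude the open intervals between consecutive permitted values. We also impose $p^-\ne q^-$ for $\{p,q\}\in\Erow$ and $p^+\ne q^+$ for $\{p,q\}\in\Ecol$.

So far, a solution has $p=\langle i_{f(p)},j_{f'(p)}\rangle$ for two bijections $f,f'\colon P_\beta\to[b]$. It remains to add constraints for each $p\in P_\beta$ that hold whenever $f(p)=f'(p)$ and together force $f=f'$. Since $f$ and $f'$ are bijections, it is enough to force $f\le f'$ pointwise, or $f'\le f$ pointwise.

\emph{Case 1: $M$ omits $(<,>)$ or $(>,<)$.} We may assume that it omits $(<,>)$. Impose $R(p,\langle i_t+\frac12,j_t+\frac12\rangle)$ for all $t\in[b]$. If $f(p)=f'(p)$, then only the pairs $(<,<)$ and $(>,>)$ occur. If $f(p)<f'(p)$, then $(<,>)$ occurs for $t=f(p)$. So the constraints force $f'\le f$.

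\emph{Case 2: $M$ contains some pair $(=,\tau)$, but omits $(=,<)$ or $(=,>)$.} We may assume that it omits $(=,<)$. Put $\varepsilon=0$ if $(=,=)\in M$. Otherwise $(=,>)\in M$, and we put $\varepsilon=\frac12$. Impose $R(p,\langle i_t,j_t-\varepsilon\rangle)$ for all $t\in[b]$. If $f(p)=f'(p)$, then only $(<,<)$, $(>,>)$, and the pair just chosen occur. If $f'(p)<f(p)$, then $(=,<)$ occurs for $t=f(p)$. So the constraints force $f\le f'$.

\emph{Case 3: $M$ contains some pair $(\sigma,=)$, but omits $(<,=)$ or $(>,=)$.} This is Case~2 with the two coordinates exchanged.

\emph{Case 4: None of the previous cases applies.} Then $M$ contains $\{<,>\}^2$. If $M$ contained no pair $(=,\tau)$, it would be $\{<,>\}^2$ or $\{<,>\}\times\{<,=,>\}$, which are products. The same holds with the coordinates exchanged. As Cases~2 and~3 do not apply, $M$ therefore contains all pairs other than $(=,=)$. It omits $(=,=)$ because it is not a product. Impose $R(p,\langle i_t,j_{t'}\rangle)$ for all distinct $t,t'\in[b]$. These constraints hold exactly if $f(p)=f'(p)$.

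In every case, the solutions correspond to the placements, with $p=\langle x_p,y_p\rangle$.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
``(1)$\Rightarrow$(2)'': Trivial.

``(2)$\Rightarrow$(3)'': If some relation of $\bB$ is not tame, then $\CSP(\bB)$ is $n\log n$-hard by Proposition~\ref{prop:hard}. This contradicts (2) by Corollary~\ref{cor:eth}.

``(3)$\Rightarrow$(1)'': This is Proposition~\ref{prop:algorithm}, which does not use ETH.
\end{proof}

\begin{example}
The relation $p\ne q$ is defined by $p^-\ne q^-\vee p^+\ne q^+$, so it belongs to the polynomial-time Ord-Horn class of Nebel and B\"urckert~\cite{NB}. Nevertheless, adding it to the rectangular relations turns a single-exponential problem into an $n\log n$-hard one.
\end{example}

\section{Lower bounds for spatial and partially ordered calculi}\label{sec:other}

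As before, it suffices to translate $\Place$ into instances with $O(g^2)$ variables.

\subsection{Cardinal directions}

\begin{proposition}\label{prop:cdc}
$\CSP(\CDC)$ is $n\log n$-hard.
\end{proposition}

\begin{proof}
We introduce a constant for each point of $[g]^2$ and fix the relative position of any two constants. After applying an automorphism of $(\Q;<)$ to each coordinate, we may assume that every constant denotes its own point. Each item $p$ becomes a variable $(x_p,y_p)$, and the edges of $\Erow$ and $\Ecol$ become the constraints $x_p\ne x_q$ and $y_p\ne y_q$.

Let $(i_1,j_1),\dots,(i_b,j_b)$ be the cells of the block of $p$ in increasing order. We impose $i_1\le x_p\le i_b$ and $j_1\le y_p\le j_b$. For each $t<b$, we also impose
\[
x_p>i_t\ \Rightarrow\ y_p\ge j_{t+1}\qquad\text{and}\qquad y_p>j_t\ \Rightarrow\ x_p\ge i_{t+1}.
\]
These are constraints between $p$ and the constants $(i_t,j_{t+1})$ and $(i_{t+1},j_t)$, respectively. Every cell of the block satisfies them.

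Conversely, let $(x_p,y_p)$ satisfy them, and let $t$ be maximal with $x_p\ge i_t$ and $y_p\ge j_t$. If one of these inequalities is strict, then $t<b$, and the two implications together give $x_p\ge i_{t+1}$ and $y_p\ge j_{t+1}$. This contradicts the choice of $t$. Hence $(x_p,y_p)=(i_t,j_t)$.
\end{proof}

\subsection{Partially ordered time}

In a partial order, we represent a choice by confining a variable to one of several ranges between two constants. The next lemma lets us work as if the variables took their values in prescribed chains.

\begin{lemma}\label{lem:chains}
Let $H$ be a finite partial order that is partitioned into chains. Let $Z$ be a set of variables, each assigned to one of these chains, with constraints from $\{<,\parallel,\lessgtr\}$ between variables assigned to different chains. In polynomial time, one can construct an instance over $\{<,\parallel,\lessgtr\}$ with at most $|Z|+3|H|$ variables that has a solution in some partial order if and only if the given constraints can be satisfied in $H$ with every variable in its own chain.
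\end{lemma}

\begin{proof}
Replace each $a\in H$ by three elements $a^-<a^0<a^+$, where copies of distinct elements compare as in $H$. Whenever $b$ is the successor of $a$ in one of the chains, add an element $w_a$ with $a^0<w_a<b^0$. Let $H'$ be the transitive closure. Since $a^0<b^0$ already holds, $H'$ is a partial order and no new relations arise between the copies. Moreover, $w_a$ is incomparable to $a^+$ and to $b^-$.

The variables of the new instance are those in $Z$ and the elements $a^-$, $a^+$, $w_a$. On the latter we impose all relations $<$ and $\parallel$ that hold in $H'$. We keep the given constraints. If $z\in Z$ is assigned to the chain $a_1<\dots<a_k$, we add
\[
a_1^-<z<a_k^+,\qquad z\lessgtr a_t^-\ \text{ and }\ z\lessgtr a_t^+\quad(t\le k),\qquad z\lessgtr w_{a_t}\quad(t<k).
\]

``$\Leftarrow$'': A solution $f$ in $H$ yields a solution in $H'$ by sending $z$ to $f(z)^0$.

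``$\Rightarrow$'': In any solution, $z$ lies strictly between two consecutive members of the chain $a_1^-<a_1^+<\dots<a_k^-<a_k^+$. If $a_t^+<z<a_{t+1}^-$, then $z\lessgtr w_{a_t}$ would make $w_{a_t}$ comparable to $a_t^+$ or to $a_{t+1}^-$. Hence $a^-<z<a^+$ for some $a=f(z)$ in the chain of $z$.

Let $z,z'$ be assigned to different chains, and put $a=f(z)$ and $b=f(z')$. If $a<b$, then $z<a^+<b^-<z'$. If $a\parallel b$, then $z\parallel z'$, because $z\le z'$ would give $a^-<b^+$, and symmetrically. So $z,z'$ compare exactly as $a,b$ do, and $f$ is a solution in $H$.
\end{proof}

\begin{proposition}\label{prop:pot}
$\CSP(\POT)$ is $n\log n$-hard, already for the relations $<$, $\parallel$, and $\lessgtr$.
\end{proposition}

\begin{proof}
Given an instance of $\Place$, we define a partial order $H$. For $e\in\{1,2\}$, it has elements $X_i^e$ and $Y_i^e$ for all $i\in[g]$, and an element $c^e$ for each cell $c$ of a block. The strict order consists of the following pairs, for all $e,e'\in\{1,2\}$:
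\begin{itemize}
\item $X_i^e<X_{i'}^{e'}$ and $Y_i^e<Y_{i'}^{e'}$ if $i<i'$;
\item $c^e<d^{e'}$ if $c,d$ lie in the same block and $c$ has the smaller row;
\item for a cell $c=(x,y)$: $X_i^e<c^1$ if $i\le x$, and $X_i^e<c^2$ if $i<x$;
\item for a cell $c=(x,y)$: $Y_j^e<c^1$ if $j\le y$, and $Y_j^e<c^2$ if $j<y$.
\end{itemize}
This relation is transitive, because both the row and the column increase strictly along a block. We partition $H$ into the chains $X^e=\{X_i^e\mid i\in[g]\}$, $Y^e=\{Y_j^e\mid j\in[g]\}$, and $\beta^e=\{c^e\mid c\in\beta\}$.

For each item $p\in P_\beta$ and each $e\in\{1,2\}$, we take variables $x_p^e$, $y_p^e$, and $z_p^e$, assigned to $X^e$, $Y^e$, and $\beta^e$, respectively. We impose
\[
z_p^1\parallel z_p^2,\qquad x_p^1\parallel x_p^2,\qquad y_p^1\parallel y_p^2,\qquad x_p^1<z_p^1,\qquad x_p^1\parallel z_p^2,\qquad y_p^1<z_p^1,\qquad y_p^1\parallel z_p^2.
\]
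The first three constraints say that the two copies select the same cell $(x,y)\in\beta$, the same row $i$, and the same column $j$. The other four say that $i\le x$, $i\ge x$, $j\le y$, and $j\ge y$. So the six variables describe a cell of $\beta$ together with its row and column.

Finally, we impose $x_p^1\lessgtr x_q^2$ for $\{p,q\}\in\Erow$ and $y_p^1\lessgtr y_q^2$ for $\{p,q\}\in\Ecol$. These constraints say that the rows, respectively the columns, of $p$ and $q$ differ. Hence the solutions in $H$ correspond to the placements. We have $|H|\le2g^2+4g$ and at most $6g^2$ variables, so the statement follows from Lemma~\ref{lem:chains} and Theorem~\ref{thm:placement}.
\end{proof}

\subsection{Region connection calculi}

\begin{proposition}\label{prop:rcc}
$\CSP(\RCC_5)$ and $\CSP(\RCC_8)$ are $n\log n$-hard.
\end{proposition}

\begin{proof}
The regions are partially ordered by inclusion, and the relations $<$, $\parallel$, and $\lessgtr$ of this order belong to both structures. Every finite partial order embeds into it: choose pairwise disjoint closed balls of positive radius, one for each element, and map $a$ to the union of the balls of all $b\le a$. Thus an instance over $\{<,\parallel,\lessgtr\}$ is satisfiable in $\POT$ if and only if it is satisfiable by regions. Now apply Proposition~\ref{prop:pot}.
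\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structure $\IA$ contains all rectangular relations and the relation $\rel{o}\cup\rel{oi}$, so the first case follows from Proposition~\ref{prop:hard}. The other cases are Propositions~\ref{prop:cdc}, \ref{prop:pot}, and~\ref{prop:rcc}. The last sentence of the theorem follows from Corollary~\ref{cor:eth}.
\end{proof}

\section{Open questions}\label{sec:open}

Under ETH, the order of the exponent is now determined for the interval algebra and for the other calculi in Theorem~\ref{thm:main}. Several finer questions remain.
\begin{enumerate}
\item Is every reduct of $\IA$ either solvable in time $2^{O(n)}$ or $n\log n$-hard? Theorem~\ref{thm:classification} covers only the reducts that contain all rectangular relations.
\item Which fragments of $\RCC_8$ have single-exponential algorithms?
\item Which CSPs of first-order reducts of $(\Q;<)$ have single-exponential algorithms? Primitive positive definitions do not directly help here, because they may introduce a new variable for every constraint.
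\item Can $\CSP(\IA)$ be solved in time $2^{cn\log n}$ for some $c<1$? The constant in our lower bound is very small.
\end{enumerate}

\end{document}
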